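\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Torsion}{Torsion}

\title{Untwisting Iterated Torus Knots Whose Surgeries Bound Rational Homology 4-Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lokteva's classification of the large integral surgeries on the algebraic knots $T(p_1,k_1p_1+1;p_2,k_2p_2\pm1)$ that bound rational homology 4-balls. Untwisting the knot produces a definite filling whose lattice is the orthogonal complement of a single vector. The lattice embedding obstruction then reduces to one quadratic identity, which we evaluate on three vectors. No plumbing graphs or singularity theory are needed.
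\end{abstract}

\tableofcontents

\section{Introduction}

\begin{dfn*}
All manifolds are smooth, compact and oriented. A \textbf{rational homology 4-ball} is a 4-manifold with the rational homology of $D^4$, and a \textbf{rational homology 3-sphere} is a 3-manifold with that of $S^3$.
\end{dfn*}

Casson asked which rational homology 3-spheres are boundaries of rational homology 4-balls \cite[Problem 4.5]{kirby}. Lisca answered the question for lens spaces \cite{lisca}. For positive integral surgeries on positive torus knots, the answer is due to Aceto and Golla \cite{acetogolla} and to Aceto, Golla, Larson and Lecuona \cite{GALL}. These works rely on the following obstruction, in which $\Z^r$ carries the usual dot product and $Q_X$ is the intersection form of $X$.

\begin{prop}\label{donaldson}
Let $X$ be a connected negative definite 4-manifold whose boundary also bounds a rational homology 4-ball $W$. Then the lattice $(H_2(X)/\Torsion,-Q_X)$ embeds in $\Z^{b_2(X)}$.
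\end{prop}

Indeed, $X\cup -W$ is closed and negative definite with second Betti number $b_2(X)$, so its intersection form is diagonalisable over $\Z$ by Donaldson's theorem \cite[Theorem 1]{donaldson}. Lokteva \cite{lokteva} applied this obstruction to cables of torus knots.

\begin{dfn*}
For coprime $p$ and $q$, the \textbf{cable} $C_{p,q}(K)$ is the simple closed curve on the boundary of a tubular neighbourhood of $K$ that represents $p$ Seifert longitudes plus $q$ meridians. With $O$ the unknot, we write $T(p,q)=C_{p,q}(O)$ and $T(p_1,\alpha_1;p_2,\alpha_2)=C_{p_2,\alpha_2}(T(p_1,\alpha_1))$. The result of $n$-surgery on $K$ is denoted by $S^3_n(K)$.
\end{dfn*}

Our purpose is to give a simpler proof of her main theorem.

\begin{thm}[Lokteva]\label{mainthm}
Let $p_1,\alpha_1,p_2,\alpha_2\geq2$ and $n$ be integers with
\[
\alpha_1\equiv1 \!\!\pmod{p_1},\qquad \alpha_2\equiv\pm1 \!\!\pmod{p_2},\qquad \alpha_2/p_2>p_1\alpha_1,\qquad n\geq p_2\alpha_2+2.
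\]
Then $S^3_n(T(p_1,\alpha_1;p_2,\alpha_2))$ bounds a rational homology 4-ball exactly when $(p_1,\alpha_1;p_2,\alpha_2;n)$ equals
\begin{enumerate}
\item $(p_1,p_1+1;\,p_2,p_2(p_1+1)^2-1;\,p_2^2(p_1+1)^2)$ or
\item $(2,7;\,p_2,16p_2-1;\,16p_2^2)$.
\end{enumerate}
\end{thm}

\begin{rmk*}
The bounds $p_i,\alpha_i\geq2$ are not an added restriction. They are part of the description of algebraic knots used throughout \cite{lokteva}.
\end{rmk*}

The proof in \cite{lokteva} is the only earlier one that we know of. It finds a negative definite plumbing by means of embedded resolutions, splice diagrams and plumbing calculus. It then embeds four families of graphs vertex by vertex, with further case distinctions inside each family. We also use Proposition~\ref{donaldson}, but we replace both of these steps. Our filling comes straight from untwisting the knot, and its lattice is $\sigma^\perp$ for a vector $\sigma$ made of one entry and three constant blocks. In these coordinates, an embedding can only delete the single entry and shift each block by a constant. The condition that it preserves products is then one identity, the same for all the knots in the theorem. Solving it takes two cases, one for each family in the answer.

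Several ingredients have earlier sources. The rigidity of chains of vectors of norm $2$ is standard and is central to \cite{lokteva}. Our three test vectors play the role of the vertices that Lokteva embeds after her $-2$-chains, and the size estimate in our Case~1 is a version of her comparison of $p_1$ with $p_2$. Building definite fillings of large surgeries by blowing up and down is a familiar method; see Owens and Strle \cite{owensstrle}. Our lattices $\sigma^\perp$ are changemaker lattices in the sense of Greene \cite{greene}, although we use none of their theory. Finally, the existence of the rational homology balls is a consequence of \cite[Theorem 1.3]{GALL}. We prove the case that we need by the usual banding of parallel discs, so that Donaldson's theorem and elementary Kirby calculus are our only outside inputs.

\subsection{Outline of Paper}
Section~\ref{prelim} derives the identity satisfied by an embedding. Section~\ref{fillings} constructs the definite fillings and the rational homology balls. Section~\ref{existence} solves the identity and completes the proof of Theorem~\ref{mainthm}.

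\section{Preliminaries on Lattice Embeddings}\label{prelim}

An \textbf{embedding} of lattices is a homomorphism that preserves products. For an integer vector $\sigma$, we write $\sigma^\perp$ for the lattice of integer vectors orthogonal to it.

\begin{notation*}
Fix $n_1,n_2,n_3\geq1$ and let $r=n_1+n_2+n_3$. We write the elements of $\Z^{r+1}=\Z\oplus\Z^{n_1}\oplus\Z^{n_2}\oplus\Z^{n_3}$ as $x=(x^{(0)};x^{(1)},x^{(2)},x^{(3)})$, and call the last three summands \textbf{blocks}. The sum of the entries of $x^{(i)}$ is $s_i(x)$. In any block, $\one$ is the vector $(1,\dots,1)$.
\end{notation*}

\begin{prop}\label{blocks}
Let $\sigma=(\rho;b_1\one,b_2\one,\one)\in\Z^{r+1}$, and suppose that $\rho$ is odd or that $\sigma$ has at least five odd entries. Up to an isometry of $\Z^r$, every embedding $f:\sigma^\perp\to\Z^r$ has the form
\begin{equation}\label{form}
f(x)=\bigl(x^{(1)}-c_1(x)\one,\ x^{(2)}-c_2(x)\one,\ x^{(3)}-c_3(x)\one\bigr)
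\end{equation}
for homomorphisms $c_i:\sigma^\perp\to\Z$. For all $x,y\in\sigma^\perp$, these satisfy
\begin{equation}\label{identity}
x^{(0)}y^{(0)}=\sum_{i=1}^3\bigl(n_i\,c_i(x)c_i(y)-c_i(x)s_i(y)-s_i(x)c_i(y)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Call $e_j-e_{j+1}$ a \textbf{root} if the standard basis vectors $e_j$ and $e_{j+1}$ lie in the same block. Roots belong to $\sigma^\perp$, and the image of a root has exactly two non-zero entries, each $\pm1$. Consecutive roots have product $-1$, so the supports of their images share exactly one coordinate. Any other two roots are orthogonal, so the supports of their images are disjoint or equal.

Suppose that they are equal, and let $x$ be the sum of the two roots. Then $f(x)\in2\Z^r$, so $x\cdot y$ is even for every $y\in\sigma^\perp$. Let $e_*$ be a basis vector in the third block. Taking $y=e-(\sigma\cdot e)e_*$ for each basis vector $e$ shows that $x\equiv(x\cdot e_*)\sigma\pmod 2$. But $x$ has exactly four odd entries and $x^{(0)}=0$. Hence $\sigma$ has exactly four odd entries and $\rho$ is even, contrary to our hypothesis.

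The supports of the images of the roots are therefore the edges of three disjoint paths, on $n_1$, $n_2$ and $n_3$ coordinates of $\Z^r$. (To a block of size one we assign a leftover coordinate.) These paths use all $r$ coordinates. By ordering the coordinates and choosing their signs successively along each path, we arrange that $f$ agrees on the roots with the projection $\pi(x)=(x^{(1)},x^{(2)},x^{(3)})$. For any $x\in\sigma^\perp$ and any root $y$ we now have
\[
f(x)\cdot\pi(y)=x\cdot y=\pi(x)\cdot\pi(y).
\]
So $f(x)-\pi(x)$ is constant on each block, which is \eqref{form}. Expanding $f(x)\cdot f(y)=x\cdot y$ gives \eqref{identity}.
\end{proof}

\section{Manifolds Bounding Surgeries on Iterated Torus Knots}\label{fillings}

\begin{notation*}
The \textbf{trace} $D^4_n(K)$ is $D^4$ with a 2-handle attached along $K$ with framing $n$. Its boundary is $S^3_n(K)$.
\end{notation*}

\begin{dfn*}
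Let $\Delta\subset S^3$ be a disc that meets a knot transversely in $m$ points, all of the same sign. A \textbf{left twist of weight $m$} inserts a left-handed full twist into the strands passing through $\Delta$.
\end{dfn*}

A left twist of weight $1$ does not change the knot.

\begin{prop}\label{untwist}
Suppose that successive left twists of weights $m_1,\dots,m_r$ turn $K$ into the unknot. Let $\sigma=(m_1,\dots,m_r,1)$ and $n=\sigma\cdot\sigma$. If $S^3_n(K)$ bounds a rational homology 4-ball, then $\sigma^\perp$ embeds in $\Z^r$.
\end{prop}

\begin{proof}
Start with the Kirby diagram of $D^4_n(K)$ and perform each twist by a blow-up \cite[Section 5.1]{gompfstipsicz}. The $i$th blow-up adds the boundary of the twisting disc as a $(-1)$-framed circle and lowers the framing of the knot by $m_i^2$. Before each twist, we isotope the earlier circles off the disc in the complement of the knot. At the end, the knot has become an unknot with framing $n-\sum m_i^2=1$. The handles thus give a basis $S,E_1,\dots,E_r$ of the second homology with
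\[
S\cdot S=1,\qquad S\cdot E_i=m_i,\qquad E_i\cdot E_j=-\delta_{ij}.
\]
Blow down the $(+1)$-framed unknot. The resulting manifold $X$ has boundary $S^3_n(K)$, and $H_2(X)=S^\perp$ has the basis $E_i-m_iS$, with products $-(\delta_{ij}+m_im_j)$. The lattice $\sigma^\perp$ has the basis $e_i-m_ie_{r+1}$, with products $\delta_{ij}+m_im_j$. Hence $(H_2(X),-Q_X)\cong\sigma^\perp$, and Proposition~\ref{donaldson} applies.
\end{proof}

Under the hypotheses of Theorem~\ref{mainthm}, put $a=p_1$ and $p=p_2$, and define integers $k,l,\rho,h$ by
\begin{equation}\label{parameters}
\alpha_1=ka+1,\qquad \alpha_2=ka^2p+lp+\rho\quad(0<\rho<p),\qquad n=p\alpha_2+h-(p-1).
\end{equation}
The inequality $\alpha_2>pa\alpha_1$ says that $lp+\rho>ap$, so the hypotheses become
\begin{equation}\label{range}
a,p\geq2,\qquad k\geq1,\qquad l\geq a,\qquad h\geq p+1,\qquad \rho\in\{1,p-1\}.
\end{equation}
From now on,
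\begin{equation}\label{sigma}
\sigma=(\rho;\ \underbrace{ap,\dots,ap}_{k},\ \underbrace{p,\dots,p}_{l},\ \underbrace{1,\dots,1}_{h}).
\end{equation}

\begin{prop}\label{obstruction}
If $S^3_n(T(p_1,\alpha_1;p_2,\alpha_2))$ bounds a rational homology 4-ball, then $\sigma^\perp$ embeds in $\Z^{k+l+h}$.
\end{prop}

\begin{proof}
View $T(a,b)$ as a closed $a$-braid. A left twist along a disc bounded by the braid axis turns it into $T(a,b-a)$. The cable $C_{p,q}(T(a,b))$ passes $ap$ times through this disc, so the twist lowers its linking number $q$ with the companion by $a\cdot ap$. Thus a left twist of weight $ap$ turns $T(a,b;p,q)$ into $T(a,b-a;p,q-a^2p)$.

After $k$ such twists, the companion of our knot is the unknot $T(a,1)$, and the knot itself is $T(p,lp+\rho)$. Next, $l$ left twists of weight $p$ give $T(p,\rho)=T(\rho,p)$. One of weight $\rho$ gives $T(\rho,p-\rho)$, which is the unknot because $\rho=1$ or $p-\rho=1$. Finish with $h-1$ twists of weight $1$. Since $\rho^2=p\rho-(p-1)$, we have
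\[
\sigma\cdot\sigma=ka^2p^2+lp^2+\rho^2+h=p\alpha_2+h-(p-1)=n.
\]
Now apply Proposition~\ref{untwist} and reorder the coordinates.
\end{proof}

We next construct the rational homology balls.

\begin{prop}\label{balls}
The surgeries in both families of Theorem~\ref{mainthm} bound rational homology 4-balls.
\end{prop}

\begin{proof}
Suppose that $D^4_n(K)\subset\CP^2$ with $n>0$, and let $d\geq2$. Take $d$ parallel copies of the core of the 2-handle. Their boundary consists of $d$ parallel $n$-framed longitudes of $K$. Join each copy to the next by a negatively half-twisted band in $\partial D^4$, and push the interiors of the bands out of $D^4$. The result is a disc with boundary $C_{d,dn-1}(K)$. Together with $D^4$, a neighbourhood of this disc forms a trace of that cable. In $H_2(\CP^2)$, the generator of the new trace is $d$ times that of the old one, so the new framing is $d^2n$. Thus
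\[
D^4_{d^2n}(C_{d,dn-1}(K))\subset\CP^2.
\]
A line has neighbourhood $D^4_1(O)$. Applying the construction with $d=p_1+1$ and then with $d=p_2$ embeds the traces of the first family, as $T(p_1+1,p_1)=T(p_1,p_1+1)$. A smooth conic has neighbourhood $D^4_4(O)$, and taking $d=2$ and then $d=p_2$ embeds the traces of the second family. By the Mayer--Vietoris sequence, the exterior of each of these traces is a rational homology 4-ball. With its orientation reversed, it has the required boundary.
\end{proof}

\section{Existence of Lattice Embeddings}\label{existence}

\begin{prop}\label{classification}
Assume \eqref{range}, and let $\sigma$ be the vector \eqref{sigma}. If $\sigma^\perp$ embeds in $\Z^{k+l+h}$, then $\rho=p-1$, $h=2p-1$, and either $(k,l)=(1,2a)$ or $(a,k,l)=(2,3,3)$.
\end{prop}

\begin{proof}
If $\rho$ is even, then $p$ is odd and $\sigma$ has at least $l+h\geq5$ odd entries. So Proposition~\ref{blocks} always applies, with $(n_1,n_2,n_3)=(k,l,h)$.

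Call $(x^{(0)};s_1(x),s_2(x),s_3(x))$ the \textbf{type} of $x$. Set $\eps=0$ if $\rho=1$ and $\eps=1$ if $\rho=p-1$; when $p=2$, either choice is allowed. Take any integer vectors $u,v,w$ of types
\[
u:\ (2\eps-1;\,0,-\eps,1),\qquad v:\ (0;\,-1,a,0),\qquad w:\ (0;\,0,-1,p).
\]
They lie in $\sigma^\perp$. Write $u_i=c_i(u)$, $v_i=c_i(v)$ and $w_i=c_i(w)$. On the six pairs of these vectors, the identity \eqref{identity} reads
\begin{align}
1&=ku_1^2+u_2(lu_2+2\eps)+u_3(hu_3-2),\tag{$uu$}\label{uu}\\
0&=v_1(kv_1+2)+v_2(lv_2-2a)+hv_3^2,\tag{$vv$}\label{vv}\\
0&=kw_1^2+w_2(lw_2+2)+w_3(hw_3-2p),\tag{$ww$}\label{ww}\\
0&=u_1(kv_1+1)+u_2(lv_2-a)+\eps v_2+v_3(hu_3-1),\tag{$uv$}\label{uv}\\
0&=ku_1w_1+u_2(lw_2+1)+\eps w_2+u_3(hw_3-p)-w_3,\tag{$uw$}\label{uw}\\
0&=w_1(kv_1+1)+w_2(lv_2-a)+v_2+v_3(hw_3-p).\tag{$vw$}\label{vw}
\end{align}

The first two terms of \eqref{ww} are non-negative, so $0\leq w_3\leq2p/h<2$. Thus $w_3\in\{0,1\}$.

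All three terms of \eqref{uu} are non-negative. If $u_3\neq0$, it follows that $u_3=1$ and $h=3$, so $p=2$ and both values of $\eps$ are allowed. The two corresponding vectors $u$ cannot both have $c_3=1$, since their sum has the type of $w$ and hence has $c_3\leq1$. We may therefore choose $\eps$ so that $u_3=0$. Then one of the first two terms of \eqref{uu} is $1$ and the other is $0$.

\medskip
\noindent\textbf{Case 1: the first term is $1$.} Here $k=1$ and $u_1=\pm1$. Also $u_2=0$, unless $(l,\eps,u_2)=(2,1,-1)$. In that event, compose the embedding with the isometry $(y_1,y_2)\mapsto(-y_2,-y_1)$ of the second block. This replaces $c_2$ by $s_2-c_2$ in \eqref{form}, and so makes $u_2=0$.

Equations \eqref{uv} and \eqref{uw} now give $u_1(v_1+1)=v_3-\eps v_2$ and $u_1w_1=w_3-\eps w_2$. Use them to eliminate $v_1$ and $w_1$ from \eqref{vv}, \eqref{ww} and \eqref{vw}. With $L=l+\eps$ and $\delta=1-\eps w_3\in\{0,1\}$, and using $\eps^2=\eps$ and $w_3^2=w_3$, we obtain
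\begin{gather}
(v_3-\eps v_2)^2+v_2(lv_2-2a)+hv_3^2=1,\label{A}\\
Lw_2^2+2\delta w_2=w_3(2p-1-h),\label{B}\\
w_2(Lv_2-a-\eps v_3)+\delta v_2+v_3\bigl((h+1)w_3-p\bigr)=0.\label{C}
\end{gather}

Suppose that $v_3\neq0$. The middle term of \eqref{A} is then negative, and $l\geq a$ forces $v_2=1$. Hence
\[
1-\eps+h\leq(v_3-\eps)^2+hv_3^2=2a-l+1\leq l+1,
\]
so $L\geq h\geq p+1$. If $w_2\neq0$, the left side of \eqref{B} is at least $L-2\geq p-1$, whereas the right side is at most $p-2$. So $w_2=0$, and \eqref{C} becomes $v_3((h+1)w_3-p)=-\delta$. This is impossible, because $(h+1)w_3-p$ is either $-p\leq-2$ or $h+1-p\geq2$.

Thus $v_3=0$. Equation \eqref{A} becomes $v_2(Lv_2-2a)=1$, so $v_2=1$ and $L=2a+1$. Then \eqref{C} becomes $(a+1)w_2+\delta=0$, so $w_2=\delta=0$. This means that $\eps=w_3=1$. Therefore $\rho=p-1$ and $l=2a$, and \eqref{B} gives $h=2p-1$.

\medskip
\noindent\textbf{Case 2: the second term is $1$.} Here $u_1=0$, and $u_2(lu_2+2\eps)=1$ forces $u_2=-1$, $\eps=1$ and $l=3$. In particular, $\rho=p-1$ and $a\leq3$. Equations \eqref{uv} and \eqref{uw} give $v_3=a-2v_2$ and $w_3=-2w_2-1$. Hence $w_3=1$ and $w_2=-1$, and \eqref{ww} and \eqref{vw} become
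\begin{equation}\label{D}
h=2p-1-kw_1^2,\qquad w_1(kv_1+1)+(h+1-p)v_3=0.
\end{equation}

Suppose that $v_3\neq0$. By \eqref{D}, both $w_1$ and $kv_1+1$ are non-zero. From $w_1\neq0$ we get $p+1\leq h\leq2p-2$, so $h\geq4$. From $kv_1+1\neq0$ we get $kv_1(kv_1+2)=(kv_1+1)^2-1\geq0$. Also $v_2(3v_2-2a)\geq-a^2/3\geq-3$. The right side of \eqref{vv} is then at least $0-3+4>0$, a contradiction.

Thus $v_3=0$, so $a=2v_2$, which gives $a=2$ and $v_2=1$. Equation \eqref{vv} becomes $v_1(kv_1+2)=1$, so $v_1=-1$ and $k=3$. Finally, \eqref{D} gives $w_1=0$ and $h=2p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The listed surgeries bound rational homology 4-balls by Proposition~\ref{balls}. Conversely, suppose that $S^3_n(T(p_1,\alpha_1;p_2,\alpha_2))$ bounds one. By Propositions~\ref{obstruction} and~\ref{classification} we have $\rho=p-1$ and $h=2p-1$, so \eqref{parameters} gives
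\[
\alpha_2=p(ka^2+l+1)-1,\qquad n=p^2(ka^2+l+1).
\]
If $(k,l)=(1,2a)$, then $\alpha_1=a+1$ and $ka^2+l+1=(a+1)^2$, which is the first family. If $(a,k,l)=(2,3,3)$, then $\alpha_1=7$ and $ka^2+l+1=16$, which is the second.
\end{proof}

\end{document}
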